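# Elimination of cusps and Morin singularities in families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two cusps of a stable map to a surface can often be cancelled along a curve joining them. Behrens and Hayano showed that, for indefinite cusps in dimension 4, the homotopy classes of *elementary* cancellations correspond to the homotopy classes of framed joining curves. We determine the whole weak homotopy type of the space of *all* cancellations. Our result holds for sources and targets of any dimensions $n\ge p$, and for direct surgeries of any index on Morin singularities of any order: the space of such homotopies is weakly equivalent to a space of framed membranes. As an application we describe the ways of merging two isolated singular points along an arc. They form the loop space of a Grassmann bundle for cusps and the loop space of a sphere for swallowtails. For higher singularities the merge is unique up to contractible choice.

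## 1. Introduction

A generic homotopy between stable maps changes the singular set through a sequence of local events, and one can ask which of these events can be made to occur. Levine [Le] showed that a matching pair of cusps of a map to a surface can be removed along a suitable curve. Eliashberg [El] developed a general surgery of corank one singularities in which the curve is replaced by a disc; see also [En] and [EGM, §6.1.3]. A second question is how many ways there are to perform such a surgery. For functions, this is the subject of Cerf's uniqueness lemmas [Ce].

The second question became important for maps from 4-manifolds to surfaces (see [GK]), because the vanishing cycles after a cusp merge depend on the merge. Behrens and Hayano [BH, Theorem A] found a bijection between the path components of two spaces associated with a pair of indefinite cusps. One consists of the *elementary* cusp merges, which are supported in a ball and have a prescribed form there. The other consists of framed joining curves. They also sketch why every merge can be made elementary up to isotopies [BH, Lemma 3.3], and they point out that their bijection extends to sources of other dimensions [BH, §3.6]. The dependence of crown diagrams on the chosen merge is discussed further in [Wi].

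We remove the restriction to elementary homotopies and replace the bijection by a weak homotopy equivalence. We also allow targets of any dimension and Morin singularities of any order.

### Statement of results and outline

Let $X$ be a closed $n$-manifold and $B$ a $p$-manifold without boundary, where $d=n-p\ge0$. No orientability is assumed. Fix integers
$$2\le r\le p+1,\qquad m=p+1-r,\qquad 0\le j\le m.$$
A *Morin surgery of order $r$ and index $j$* is a homotopy whose maps are stable except at one point at one moment, where it has the local model
$$\mu_s(t,u,x,y)=\Big(t,\ u,\ x^{r+1}+\big(|t''|^2-|t'|^2-s\big)x^{r-1}+\sum_{i=1}^{r-2}u_ix^i+Q(y)\Big).\tag{1}$$
Here $s$ is time, $t=(t',t'')\in\mathbb R^j\times\mathbb R^{m-j}$, and $Q$ is a non-degenerate quadratic form on $\mathbb R^d$. For $p=2$ the cases $(r,j)=(2,0),(2,1),(3,0)$ are the birth, the cusp merge and the flip.

A *membrane* is a $j$-disc of $A_{r-2}$-points bounded by $A_r$-points, and a *framing* consists of some linear data along it. Precise definitions are given in Sections 3.1 and 4.1.

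**Theorem A.** *Let $f\colon X\to B$ be a stable map. The space $\mathfrak{MS}_{r,j}(f)$ of all Morin surgeries of order $r$ and index $j$ starting at $f$ is weakly homotopy equivalent to the space $\boldsymbol\Lambda_{r,j}(f)$ of framed membranes.*

For $r=p$ and $j=1$, a surgery merges two isolated singular points $z_-$ and $z_+$. We denote the corresponding part of the space by $\mathfrak{MS}(f;z_-,z_+)$. Its homotopy type can be computed completely.

**Theorem B.** *Let $z_\pm$ be distinct $A_p$-points of a stable map $f\colon X\to B$, where $p\ge2$. Let $k$ be the number of positive squares of $Q$ in a normal form at $z_-$. Then*
$$\mathfrak{MS}(f;z_-,z_+)\simeq\coprod_{[\gamma]}\mathcal Y_\gamma ,$$
*where $[\gamma]$ runs over the isotopy classes of joining arcs. Each $\mathcal Y_\gamma$ is either empty or weakly equivalent to*
$$\Omega\,\mathrm{Gr}_k(T\Sigma_\gamma)\quad(p=2),\qquad \Omega S^k\quad(p=3),\qquad\text{a point}\quad(p\ge4).$$
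*Here $\Sigma_\gamma$ is the component of the regular fiber over $\gamma$ which approaches $z_-$.*

**Corollary C.** *Let $X^4$ and $B^2$ be oriented, let $z_\pm$ be indefinite cusps, and suppose that the regular fibers over $\gamma$ are connected of genus $g$. If $g\ge1$, then every component of $\mathcal Y_\gamma$ is weakly contractible. If $g=0$, then $\mathcal Y_\gamma$ has four components, each weakly equivalent to $\Omega S^3$.*

After some preliminaries in Section 2, we prove Theorem A by comparing both spaces with a space of *charts*, that is, of copies of the local model inside $f$. Section 3 compares surgeries with large charts. It is a parametric form of Cerf's method of elementary paths [Ce], and it uses Arnold's normal form for time functions [Ar]. Section 4 compares charts with membranes. The main new step is Lemma 4.4, which shrinks a large chart into an arbitrarily thin neighborhood of its membrane by means of a flow on polynomials that fixes their real roots. Section 5 contains the applications. Two technical proofs are postponed to the appendices.

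The direction of time in (1) matters. Theorem 3.6 holds for the reversed homotopies as well, but we do not describe those by membranes. Already the existence of a fold merge depends on the global position of two vanishing cycles [BH, §5.4].

## 2. Generalities about Morin singularities

### 2.1. Families and stability

All maps are smooth. Each space below has an evident notion of smooth family, and we define homotopy groups by smooth families. For the spaces in Theorems A and B, which are Fréchet manifolds, these are the usual homotopy groups. A family in the quotient by a free action of a compact Lie group is one that lifts locally. Over a disc it then lifts globally.

The letter $T$ denotes a closed disc of any dimension, and we usually suppress the parameter $w\in T$. A *lifting problem* for a map $\mathcal X\to\mathcal Y$ is a family in $\mathcal Y$ over $T$ together with a lift near $\partial T$. The map is a weak equivalence if every lifting problem can be deformed into one whose lift extends over $T$.

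A map $g$ is *stable over* $b$ if it has finitely many critical points over $b$ and its multi-germ at these points is stable. A map on a closed manifold is stable if and only if it is stable over every point [Mat]. Every unfolding of a stable multi-germ is trivial [Mar]. We use two standard consequences (see also [GG, Ch. V]).

* **(S1)** In a family $g_w\colon X\to B$, the set of pairs $(w,b)$ such that $g_w$ is stable over $b$ is open.
* **(S2)** For a family of paths $g_s$ of stable maps there are families of compactly supported vector fields $\xi_s,\eta_s$ with $\partial_sg_s+dg_s(\xi_s)=\eta_s\circ g_s$. Their flows trivialize the paths. Since the equation is affine, the fields may be prescribed near a closed set of parameters $(w,s)$.

### 2.2. Local models

Let $Q=y_1^2+\dots+y_k^2-y_{k+1}^2-\dots-y_d^2$. For $i\ge1$, Morin's normal form [Mo] is
$$\mathsf A_i(u_1,\dots,u_{i-1},x,y)=\big(u_1,\dots,u_{i-1},\ v=x^{i+1}+u_{i-1}x^{i-1}+\dots+u_1x+Q(y)\big).$$
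Let $\mathsf A_0$ be the map from $\mathbb R^d$ to a point. These maps are stable over every point. An *$A_i$-point* of a map $g$ is a point where $g$ is equivalent to the germ of $\mathrm{id}\times\mathsf A_i$ at the origin, for some $Q$. We write $S_i=S_i(g)$ for the set of $A_l$-points with $l\ge i$. It is a submanifold.

For $\mathsf A_r$ we put $a=u_{r-1}$ and $u_0=-v$. The target becomes the space of polynomials
$$P=x^{r+1}+ax^{r-1}+u_{r-2}x^{r-2}+\dots+u_0,$$
the source becomes the hypersurface $\{(P,x,y): P(x)+Q(y)=0\}$, and $\mathsf A_r$ is the projection. The critical points are those where $y=0$ and $x$ is a multiple root of $P$. The map is homogeneous for the weights
$$\operatorname{wt}x=1,\qquad \operatorname{wt}u_i=r+1-i,\qquad \operatorname{wt}y=(r+1)/2 .$$

The manifold $S_{r-2}(\mathsf A_r)$ has coordinates $(a,x)$ if $r\ge3$, and $(a,x,y)$ if $r=2$. On it the functions $u_0,\dots,u_{r-2}$ vanish to second order at the origin. Hence, at an $A_r$-point of $g$, the quotient $dg(TS_{r-2})/dg(TS_r)$ is the line spanned by $\partial_a$. On $S_{r-1}$ we have $a=-\binom{r+1}{2}x^2$ and $u_0,\dots,u_{r-2}=O(x^3)$. So $g(S_{r-1})$ leaves $g(S_r)$ in the direction $-\partial_a$, and the line is intrinsically oriented. We call a vector in $dg(TS_{r-2})$ *forward* if $da$ is positive on it.

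### 2.3. Liftable vector fields

A vector field $\eta$ on the target of $g$ is *liftable* if $dg(\xi)=\eta\circ g$ for some field $\xi$. The flows of such a pair are automorphisms of $g$. Such pairs form a module over the functions on the target.

The following fields are classical [Ar]. For $0\le i\le r-1$, divide $x^iP=M_iP'+R_i$ with $\deg R_i\le r-1$. The field $\zeta_i$ given by $\dot P=R_i$ is liftable for $\mathsf A_r$, with
$$\dot x=M_i(x),\qquad \dot y=\tfrac12x^iy .$$
Indeed, the derivative of $P(x)+Q(y)$ is then $x^i(P(x)+Q(y))$. Both fields are homogeneous of weight $i$ and vanish at the origin.

Modulo $P'$ we have $x^iP\equiv\sum_l\frac{r+1-l}{r+1}u_lx^{l+i}$. The remainders of $x^r,x^{r+1},\dots$ have coefficients that vanish at the origin. Therefore
$$\zeta_i\,a=\tfrac{i+2}{r+1}\,u_{r-1-i}+(\text{a polynomial in coordinates of lower weight}).\tag{2}$$
For the first two fields, the division gives
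$$\zeta_0:\ \dot a=\tfrac{2a}{r+1},\ \ \dot x=\tfrac{x}{r+1};\qquad\quad \zeta_1:\ \dot a=\tfrac{3u_{r-2}}{r+1},\ \ \dot x=\tfrac{x^2}{r+1}+\tfrac{2a}{(r+1)^2}.\tag{3}$$

### 2.4. Linear data

Put $K=\ker dg$ and $C=\operatorname{coker}dg$. At an $A_i$-point with $i\ge1$, the Hessian is a quadratic form $d^2g\colon K\to C$. For $i\ge2$ it has a null line $N$, and there is an intrinsic derivative $d^{i+1}g\colon N^{\otimes(i+1)}\cong C$ (see [Po]). If $g$ is written in any way as a family of functions and the non-degenerate variables are split off, then $d^{i+1}g$ is the leading coefficient of the remaining function of one variable.

Let $Z$ be a submanifold of $A_i$-points on which $g$ is an embedding. The *linear data* of $(g,Z)$ are the following bundles and maps over $Z$.

* For $i=0$: the bundle $K$ and the normal bundle $\nu$ of $g(Z)$ in the target.
* For $i=1$: the triple $(K,C,d^2g)$ and the normal bundle $\nu$ of $Z$ in $S_1$.
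* For $i\ge2$: the tuple $(N,K/N,C,d^2g,d^{i+1}g)$ and the normal bundle $\nu$ of $Z$ in $S_i$.

They are *trivial* if they are isomorphic to the linear data of $\mathrm{id}_{Z\times\mathbb R^e}\times\mathsf A_i$ along $Z\times0$. We need a relative version of Morin's normal form, which is proved in Appendix II.

**Proposition 2.1.** *Let $(g,Z)$ and $(g',Z')$ have trivial linear data. Every isomorphism of linear data covering a diffeomorphism $Z\to Z'$ is induced by an equivalence of the germs of $g$ and $g'$ along $Z$ and $Z'$. If such an equivalence is given near a closed subset of $Z$, it can be kept there. The same holds for families over $T$ and closed subsets of $T\times Z$.*

## 3. Morin surgeries I: Homotopies and charts

### 3.1. Surgeries and their normal form

Let $J=[-1,1]$. The unfolding of a homotopy $F=(f_s)_{s\in J}$ is the map $\tilde F(s,z)=(s,f_s(z))$.

**Definition 3.1 (Morin surgeries).** The homotopy $F$ is a *Morin surgery of order $r$ and index $j$* if there is a point $(s_0,z)\in(-1,1)\times X$ with the following properties.

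(a) The point $z$ is the only critical point of $f_{s_0}$ over $b=f_{s_0}(z)$, and $f_s$ is stable over $b'$ whenever $(s,b')\ne(s_0,b)$.

(b) The point $(s_0,z)$ is an $A_r$-point of $\tilde F$ and a non-degenerate critical point of index $j$ of the function $s$ on $S_r(\tilde F)$. Moreover, $ds$ is negative on the forward vectors there.

By (b), the unfolding is not trivial at $(s_0,z)$, so $f_{s_0}$ is unstable at $z$. Thus $(s_0,z)$ is unique. By non-degeneracy it varies smoothly in families.

The spaces in Theorem A are disjoint unions over the possible forms $Q$, taken up to sign if $r$ is even. From now on we fix $r$, $j$ and $Q$ and drop them from the notation.

Put $q(t)=|t''|^2-|t'|^2$. If we use $a=q(t)-s$ as a coordinate in place of $s$, the unfolding $\tilde\mu$ of (1) becomes $\mathrm{id}_{\mathbb R^m}\times\mathsf A_r$, and time becomes the function $s=q(t)-a$. So $\tilde\mu$ satisfies (b). We give $t$ weight 1 and $s$ weight 2. The model is equivariant under the compact group
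$$G=O(j)\times G',\qquad G'=O(m-j)\times\{(\varepsilon,A)\in\{\pm1\}\times O(d): Q\circ A=\varepsilon^{r+1}Q\}.$$
The first two orthogonal groups act on $t'$ and $t''$. The pair $(\varepsilon,A)$ acts by $x\mapsto\varepsilon x$, $y\mapsto Ay$ and $u_i\mapsto\varepsilon^{r+1-i}u_i$.

In the coordinates $(t,P)$, consider the liftable fields $\mathcal Z=\{\partial_{t_1},\dots,\partial_{t_m},\zeta_0,\dots,\zeta_{r-1}\}$. By (2),
$$\text{the functions }\zeta s,\ \zeta\in\mathcal Z,\text{ are global coordinates centered at }0.\tag{4}$$

**Lemma 3.2.** *The map $\mu_s$ is stable over $b$ unless $(s,b)=(0,0)$.*

*Proof.* By (4), some liftable field is transverse to the level of $s$ at $(s,b)$. Its flow shows that the stable multi-germ of $\tilde\mu$ over $(s,b)$ is a trivial unfolding of the multi-germ of $\mu_s$ over $b$. Hence the latter is stable. ∎

A *normalization* of a surgery with $s_0=0$ is a germ at $(s,\text{point})=(0,0)$ of families of local diffeomorphisms $\phi_s,\psi_s$ such that $\phi_0(0)=z$ and $f_s\phi_s=\psi_s\mu_s$. The next result is a parametric form of Arnold's theorem [Ar]. In particular, it shows that Definition 3.1 agrees with the description in the introduction.

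**Proposition 3.3.** *Consider a family of surgeries over $T$ with $s_0=0$. Every family of $G$-orbits of normalizations given near $\partial T$ extends over $T$.*

*Proof.* Consider the isomorphisms from the linear data of $\tilde\mu$ at $0$ to those of $\tilde F$ at $(0,z)$ which respect the Hessian of $s$ on $\nu=TS_r$. They form a principal bundle over $T$ with group
$$O(j,m-j)\times\{(\alpha,A)\in\mathbb R^*\times GL(d): Q\circ A=\alpha^{r+1}Q\}.$$
The quotient of this group by $G$ is contractible. Hence the reduction to $G$ given near $\partial T$ extends over $T$, and the reduced bundle has a section.

Apply Proposition 2.1 to this section. We obtain coordinates, extending normalizations in the given orbits, in which $\tilde F=\mathrm{id}\times\mathsf A_r$. In these coordinates time is a function
$$\sigma=q(t)-\kappa a+(\text{terms of weight}>2),\qquad\kappa>0 .$$
A weighted rescaling of the factor $\mathsf A_r$ makes $\kappa=1$.

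Put $\sigma_0=q-a$ and $\sigma_\theta=\sigma_0+\theta(\sigma-\sigma_0)$ for $\theta\in[0,1]$. For $\zeta\in\mathcal Z$, the function $\zeta\sigma_\theta$ differs from $\zeta\sigma_0$ by terms of higher weight. By (4), these functions are local coordinates centered at $0$. Hadamard's formula gives
$$\sigma-\sigma_0=\sum_{\zeta\in\mathcal Z}h_\zeta\cdot\zeta\sigma_\theta ,$$
where the $h_\zeta$ are smooth in all variables and vanish near $\partial T$. On $\mathbb R^m\times0$ the fields $\zeta_i$ vanish and $\sigma-\sigma_0=O(|t|^3)$. So the coefficients of the $\partial_{t_i}$ vanish at the origin.

The field $-\sum h_\zeta\zeta$ and its lift therefore fix the origin, and near it they can be integrated up to $\theta=1$. This gives an automorphism of $\mathrm{id}\times\mathsf A_r$ which pulls $\sigma$ back to $\sigma_0$ and is the identity near $\partial T$. ∎

### 3.2. Charts

As in [BH], we need a compactly supported version of the model. Ours has to be equivariant and globally equivalent to the original one. It is constructed in Appendix I.

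**Lemma 3.4.** *There are families of $G$-equivariant diffeomorphisms $\Phi_s$ of $\mathbb R^n$ and $\Psi_s$ of $\mathbb R^p$, for $s\in J$, such that $\bar\mu_s=\Psi_s^{-1}\mu_s\Phi_s$ is independent of $s$ outside a compact set $S$. They are the identity for $s=0$, and also near the origin for small $|s|$.*

**Definition 3.5 (Charts).** A *box* for a map $M\colon\mathbb R^n\to\mathbb R^p$ is a pair $\mathbf W=(W,W')$ of compact sets such that $M(W)\subset W'$ and $W$ contains all critical points over $W'$. A *chart* of a map $g$ on $\mathbf W$, modelled on $M$, is a pair of germs of open embeddings, $\phi$ along $W$ and $\psi$ along $W'$, such that $g\phi=\psi M$ and $\phi(W)$ contains all critical points of $g$ over $\psi(W')$.

Charts restrict to smaller boxes. Conversely, a compact family of charts on $\mathbf W$ has representatives which are charts on every box contained in a sufficiently small neighborhood of $\mathbf W$. This holds because $X$ is compact, so that the critical points over points close to $\psi(W')$ are close to $\phi(W)$.

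Let $\mathrm{sc}_\rho$ denote weighted scaling by $\rho>0$. Let $\|\cdot\|$ denote weighted norms, that is, $G$-invariant functions of weight 1 which are smooth and positive away from $0$. Put
$$W_1'=\{\|\cdot\|\le1\},\qquad W_1=\mu_0^{-1}(W_1')\cap\{\|\cdot\|\le R\},$$
with $R$ so large that this is a box for $\mu_0$. The boxes $\mathbf W_\rho=\mathrm{sc}_\rho\mathbf W_1$ are nested. They shrink to the origin as $\rho\to0$ and exhaust both spaces as $\rho\to\infty$.

Take $\rho$ so large that $S\subset\operatorname{int}W_\rho$ and $\bar\mu_s(S)\subset W_\rho'$ for all $s$. Then $\mathbf W_\rho$ is a box for every $\bar\mu_s$. Let $c=(\phi,\psi)$ be a chart of $g\colon X\to B$ on $\mathbf W_\rho$, modelled on one of these maps, and suppose that $g$ is stable over the complement of $\psi(W_\rho')$. Define a homotopy $E(c)$ through $g$ by
$$E(c)_s=\psi\bar\mu_s\phi^{-1}\ \text{ on }\phi(W_\rho),\qquad E(c)_s=g\ \text{ elsewhere}.$$
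By Lemma 3.2 this is a Morin surgery, and it depends only on the $G$-orbit of $c$. Moreover, $c$ is a chart of $E(c)_s$ modelled on $\bar\mu_s$ for every $s$.

Let $\mathfrak C_\rho$ be the space of $G$-orbits of charts of $f$ on $\mathbf W_\rho$ modelled on $\bar\mu_{-1}$.

### 3.3. From surgeries to charts

**Theorem 3.6.** *For all large $\rho$, the map $E\colon\mathfrak C_\rho\to\mathfrak{MS}(f)$ is a weak equivalence.*

*Proof.* Consider a lifting problem with family $F=(f_s)$. All deformations below are constant near $\partial T$. After reparametrizing $J$ we may assume that $s_0=0$.

*Step 1: a chart at the critical time.* Near $\partial T$, the given charts are normalizations which do not depend on $s$. By Proposition 3.3, suitable representatives of their orbits extend to normalizations $(\phi_s,\psi_s)$ over $T$.

Choose a function $\epsilon\colon T\to(0,1]$ which equals 1 near $\partial T$ and is small outside a collar on which the normalizations come from the given charts. If it is small enough there, then $(\phi_0\,\mathrm{sc}_\epsilon,\psi_0\,\mathrm{sc}_\epsilon)$ is a chart of $f_0$ on $\mathbf W_\rho$ for all parameters.

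Reparametrize time by diffeomorphisms of $J$ which equal $s\mapsto\epsilon^2s$ near $0$ and are the identity where $\epsilon=1$. We have $\mu_{\epsilon^2s}\,\mathrm{sc}_\epsilon=\mathrm{sc}_\epsilon\,\mu_s$, so the rescaled normalizations are normalizations of the new family. Thus we may assume that $c=(\phi_0,\psi_0)$ is itself a chart of $f_0$ on $\mathbf W_\rho$, modelled on $\mu_0$.

Put $(e_s)=E(c)$. Then $e_0=f_0$, and near $\partial T$ we have $e_s=f_s$ for all $s$.

*Step 2: times close to $0$.* Cut off the vector fields generating $\phi_s\phi_0^{-1}$ and $\psi_s\psi_0^{-1}$. This gives isotopies $\alpha_s$ of $X$ and $\beta_s$ of $B$, equal to the identity for $s=0$ and near $\partial T$, such that $e_s'=\beta_se_s\alpha_s^{-1}$ agrees with $f_s$ near $(0,z)$.

Since $e_0'=f_0$, for small $|s|$ we can join $f_s$ to $e_s'$ along short geodesics in $B$. Call the interpolating maps $f_s^\theta$. They equal $f_0$ for $s=0$, and they equal $f_s$ near $(0,z)$.

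There is $\delta>0$ such that all $f_s^\theta$ with $0<|s|\le\delta$ are stable. Indeed, for small $|s|$, all critical points over a small neighborhood of $f_0(z)$ lie in the domain of the normalization, and Lemma 3.2 applies there. Over the rest of $B$ we use (S1) and compactness.

Let $\omega$ be a cutoff function supported in $(-\delta,\delta)$ and equal to 1 near $0$. Then $(f_s^{\theta\omega(s)})_{s\in J}$ is a deformation of $F$ through Morin surgeries. After this deformation, $f_s=e_s'$ on all of $X$ for small $|s|$.

*Step 3: the remaining times.* On each of the intervals $s<0$ and $s>0$, both $f_s$ and $e_s'$ are paths of stable maps. Trivialize them by (S2), using the same vector fields for small $|s|$ and near $\partial T$. Comparing the flows, we obtain new families of diffeomorphisms $\alpha_s,\beta_s$, equal to the identity near $\partial T$, such that
$$f_s=\beta_s\,e_s\,\alpha_s^{-1}\qquad\text{for all }s\in J.$$
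Put $s_\theta=(1-\theta)s-\theta$. The homotopies $(\beta_{s_\theta}e_s\alpha_{s_\theta}^{-1})_{s\in J}$ are Morin surgeries starting at $f$. For $\theta=1$ we obtain $E(\alpha_{-1}\phi,\beta_{-1}\psi)$. The pair $(\alpha_{-1}\phi,\beta_{-1}\psi)$ is a family of charts of $f$ extending the given lift. ∎

## 4. Morin surgeries II: Charts and membranes

From now on we write $\mu=\mu_{-1}$. For this map the coefficient $a$ is the function $a(t)=1-|t'|^2+|t''|^2$. Let $L$ be the unit disc in the $t'$-plane, regarded as a subset of both source and target. Its boundary consists of $A_r$-points and its interior of $A_{r-2}$-points. The pair $(L,L)$ is a box for $\mu$, because $x^{r+1}+ax^{r-1}$ has no non-zero real root when $a\ge0$.

Let $\mathfrak C_L$ be the space of $G$-orbits of charts of $f$ on this box.

### 4.1. Framed membranes

**Definition 4.1 (Membranes).** A *membrane* for $f$ is a map $\lambda\colon D^j\to X$ such that

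(i) $f\lambda$ is an embedding, and all critical points of $f$ over its image lie on $\lambda(D^j)$;

(ii) $\lambda$ maps the boundary to $A_r$-points and the interior to $A_{r-2}$-points;

(iii) $d(f\lambda)$ maps inward vectors along $\partial D^j$ to forward vectors.

Take a normal form at a boundary point. By (iii), $a\circ\lambda$ is a defining function of $\partial D^j$. So along $\lambda$ we have $x,y=O(a)$, where $O(a)$ denotes a smooth multiple of $a$.

If $r=2$, then $\ker df$ is given in the interior by the equation $(3x^2+a)\,dx+dQ=0$ in the $(x,y)$-directions. Dividing this equation by $a$, we see that the kernel extends to a bundle $V$ over $D^j$. Along the boundary, $V$ is a complement of $N$ in $K$.

If $r\ge3$, then $K$, $C$ and the normal bundle $\nu$ of $\lambda$ in $S_{r-2}$ are bundles over all of $D^j$. Along the boundary, $N$ is tangent to $S_{r-2}$ but not to $\lambda$. So it embeds diagonally in $K\oplus\nu$.

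**Definition 4.2 (Framings).** For $r=2$, a *framing* of $\lambda$ consists of a hyperplane field $H\subset(f\lambda)^*TB$ containing the tangent spaces of $f\lambda$, together with a non-degenerate quadratic form $\mathsf Q\colon V\to(f\lambda)^*TB/H$. Along the boundary we require that $H=\operatorname{im}df$ and that $\mathsf Q$ is the Hessian.

For $r\ge3$, a *framing* is a line subbundle $\ell\subset K\oplus\nu$ which projects injectively to both summands and equals $N$ along the boundary. In the interior, its image in $K$ must be non-isotropic for the Hessian if $r=3$, and must be the null line if $r\ge4$.

We denote by $\boldsymbol\Lambda_{r,j}(f)$ the space of framed membranes modulo reparametrization by $O(j)$.

For $p=r=2$ and $j=1$, membranes are the joining curves of [BH]. A form of signature $(1,1)$ has a contractible space of positive lines. So for indefinite cusps in dimension 4, our framings amount up to homotopy to their line fields.

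The disc $L$ is a membrane for $\mu$ with a $G$-invariant framing. For $r=2$ we take $H=\ker dv$ and $\mathsf Q=Q$. For $r\ge3$ we take the line spanned by $(\partial_x,\partial_x)$, where the second entry refers to the coordinates $(t,x)$ on $S_{r-2}$. Pushing this framed membrane forward by charts gives a map $\mathfrak C_L\to\boldsymbol\Lambda(f)$.

A framed membrane determines *reduced data* over the closed disc. These consist of a line bundle $C$, a bundle $V$ with a non-degenerate form $\mathsf Q\colon V\to C$, and a bundle $\nu'$ of rank $m-j$. For $r\ge3$ they also include $\ell$ and an orientation of $\operatorname{Hom}(\ell^{\otimes(r+1)},C)$. They are defined as follows.

* For $r=2$, let $C=(f\lambda)^*TB/H$, and let $\nu'$ be $H$ modulo the tangent space of $f\lambda$.
* For $r\ge3$, let $\nu'=\nu/\ell$ and let $\mathsf Q$ be the Hessian. The orientation is given by $d^{r+1}f$ on the boundary and by $d^{r-1}f$ in the interior, using that $\ell^{\otimes2}$ is canonically oriented. The two agree because $P^{(r-1)}>0$ for $a>0$.
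* For $r\ge4$, let $V=K/\ell$. For $r=3$, let $V=\ell^\perp\subset K$ in the interior.

In the last case, the image of $\ell$ in $K$ is spanned near the boundary by a vector $\partial_x+O(a)\partial_y$, and the Hessian is $(a+6x^2)\,dx^2+Q$. Division by $a$ shows again that $V$ extends over the boundary as a complement of $N$.

The isomorphism type of the reduced data is locally constant, and it determines the form $Q$ to which a framed membrane belongs. Their automorphism group deformation retracts onto $G'$.

**Remark 4.3.** An isomorphism of the linear data of $\lambda(\partial D^j)$ induces an isomorphism of reduced data. So does a framing-preserving isomorphism of the linear data of $\lambda(\operatorname{int}D^j)$. At each point, these maps between spaces of isomorphisms are homotopy equivalences. Indeed, the only differences are that linear data fix the scale of $\ell$ relative to $C$, and that in the interior they remember $\nu$ rather than just a subspace and a quotient of it. These are contractible choices.

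### 4.2. Shrinking a chart onto its membrane

**Lemma 4.4.** *Let $\mathbf W\supset(L,L)$ be a $G$-invariant box for $\mu$. There is a smooth family $e_\tau$, for $\tau\ge0$, of $G$-equivariant charts of $\mu$ on $\mathbf W$, modelled on $\mu$, with the following properties.*

(i) *$e_0$ is the inclusion, and $e_\tau(L)=L$ for all $\tau$.*

(ii) *The boxes $e_\tau(\mathbf W)$ stay bounded, and they lie in any given neighborhood of $(L,L)$ when $\tau$ is large.*

*Proof.* Weighted scaling shrinks $a$ along with the other coordinates. We first construct a flow which restores $a$ at a small cost.

*Step 1: increasing $a$ while fixing the real roots.* Choose $x_{\max}$ such that the real roots of all polynomials $P$ corresponding to points of $W'$ lie in $(-x_{\max},x_{\max})$. Let $\mathcal O$ be the open set of all $P$ with $a>0$ whose real roots lie in this interval.

We claim that there is a smooth function $U>0$ on $\mathcal O\times\mathbb R$ such that
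$$\hat P(x)=U(P,x)\,P(x)$$
is a monic polynomial of degree $r-1$ whose coefficients are bounded uniformly on $\mathcal O$.

Let $P_*\in\mathcal O$. Since $P_*^{(r-1)}>0$, Rolle's theorem shows that $P_*$ has $r-1-2e$ real roots, counted with multiplicity, for some $e\ge0$. Near $P_*$ there is a smooth factorization $P=P_1P_2$ into monic factors, where the roots of $P_1$ are those close to the real roots of $P_*$, and $P_2>0$ on $\mathbb R$. Take $\hat P=(1+x^2)^eP_1$ there. Its coefficients are bounded in terms of $r$ and $x_{\max}$ only. The required properties are convex, so a partition of unity proves the claim. By averaging we make $\hat P$ equivariant.

Now consider the flow $\dot P=\hat P$ on $\mathcal O$. It satisfies $\dot a=1$. Since $\dot P=UP$ with $U>0$, the real roots and their multiplicities are constant, and $|P(x)|$ is non-decreasing for every real $x$. The velocity is bounded, so a trajectory has a limit at any finite forward time. This limit has no new real roots and hence lies in $\mathcal O$. Thus the flow exists for all positive times.

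We lift it to the hypersurface $P(x)+Q(y)=0$ by
$$\dot x=0,\qquad \dot y=\chi\,\frac{U}{2}\,y-(1-\chi)\,\hat P(x)\,\frac{\nabla Q}{|\nabla Q|^2}.$$
Here $\chi=\chi(|y|)$ equals 1 for $|y|\le1$ and 0 for $|y|\ge2$. This field is tangent to the hypersurface, because there the derivative of $Q(y)$ is $\chi UQ-(1-\chi)\hat P=-\hat P$. For $|y|\ge2$, the derivative of $|y|^2$ is at most $|\hat P(x)|$.

Suppose that we start in a bounded set and flow for a time $\Delta\ge0$. Then there is a constant $c_0$ such that
$$|x|\le c_0,\qquad |u_i|\le c_0(1+\Delta)\quad(0\le i\le r-2),\qquad |y|^2\le c_0(1+\Delta).\tag{5}$$

*Step 2: a flow in the $t$-variables.* Put $\sigma=|t'|^2$. Let $\omega(\sigma)\in[0,1]$ vanish near $0$ and equal 1 for $\sigma\ge\frac12$. Let $\kappa_\tau$ be the flow of
$$Y=\omega(\sigma)\,\frac{1-\sigma}{\sigma}\;t'\cdot\partial_{t'}-t''\cdot\partial_{t''}.$$
Since $Y\sigma=2\omega(\sigma)(1-\sigma)$, this flow preserves $L$ and attracts bounded sets uniformly to $L$. Furthermore,
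$$Ya+2a=2(1-\omega)(1-\sigma)\in[0,2].$$
This function vanishes on the forward invariant set $\sigma\ge\frac12$. Therefore
$$\Delta_\tau=e^{2\tau}\,a\circ\kappa_\tau-a=\int_0^\tau e^{2\tau'}(Ya+2a)\circ\kappa_{\tau'}\,d\tau'$$
satisfies $0\le\Delta_\tau\le e^{2\tau}$. It is supported in the set $\sigma\le\frac12$, where $a\ge\frac12$.

*Step 3: the contraction.* Define $e_\tau$ on points $(t,P)$ of the target and $(t,P,x,y)$ of the source as follows. First apply the flow of Step 1 for the time $\Delta_\tau(t)$, doing nothing where this time is zero. Then scale $(P,x,y)$ with their weights by the factor $e^{-\tau}$. Finally replace $t$ by $\kappa_\tau(t)$.

The new coefficient of $x^{r-1}$ is $e^{-2\tau}(a+\Delta_\tau)=a(\kappa_\tau t)$. So $e_\tau$ is a pair of equivariant open embeddings commuting with $\mu$. It matches the multiple real roots of corresponding polynomials, so it is a chart.

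For $P=x^{r+1}+ax^{r-1}$ we necessarily have $\hat P=x^{r-1}$. Hence $e_\tau$ preserves $L$. Finally, (5) shows that on the image of $\mathbf W$ we have
$$x=O(e^{-\tau}),\qquad u_i=O(e^{-(r-1-i)\tau})\quad(0\le i\le r-2),\qquad y=O(e^{-(r-1)\tau/2}).$$
All of these tend to zero, which proves (ii). ∎

Using $(\Phi_{-1},\Psi_{-1})$, we now regard the $\mathbf W_\rho$ as an exhausting family of boxes for $\mu$. For large $\rho$ they contain $(L,L)$.

**Proposition 4.5.** *For large $\rho$, the restriction $\mathfrak C_\rho\to\mathfrak C_L$ is a weak equivalence.*

*Proof.* Apply Lemma 4.4 to $\mathbf W_\rho$, and choose $\rho'$ such that $\mathbf W_{\rho'}$ contains all the boxes $e_\tau(\mathbf W_\rho)$. The restriction $\mathfrak C_{\rho'}\to\mathfrak C_\rho$ commutes with $E$, so it is a weak equivalence by Theorem 3.6. After deforming a given lifting problem, we may therefore assume that the charts near $\partial T$ are defined on $\mathbf W_{\rho'}$.

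Composition with $e_\tau$ is now a deformation of the lifting problem. For large $\tau$, the box $e_\tau(\mathbf W_\rho)$ lies in the domain of a representative of the whole family of germs, and this representative agrees there with the given charts near $\partial T$. So the lift extends over $T$. ∎

### 4.3. From framed membranes to charts

We first show that all membranes look alike near the boundary.

**Lemma 4.6.** *Let $\lambda$ be a compact family of germs along $\partial L$ of maps $L\to S_{r-2}(\mu)$ which fix $\partial L$ and satisfy condition (iii) of Definition 4.1. Then there is a family of isotopies of germs of automorphisms of $\mu$, fixing $\partial L$, which carry the inclusion of $L$ to $\lambda$. If $\lambda$ is the inclusion near a closed set of parameters, the isotopies can be chosen constant there.*

*Proof.* Let $\lambda_\theta$ be the linear interpolation from the inclusion to $\lambda$ in the coordinates of $S_{r-2}$. Each $\lambda_\theta$ satisfies (iii), so $\mu\lambda_\theta$ is a germ of an embedding. The velocity $\partial_\theta\lambda_\theta$ vanishes on the boundary. Hence it is $a$ times a vector field tangent to $S_{r-2}$.

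Near $\partial L$, use $t'/|t'|$, $t''$ and $a$ in place of $t$. Then $\mu=\mathrm{id}\times\mathsf A_r$, with first factor $S^{j-1}\times\mathbb R^{m-j}$. Consider the following infinitesimal automorphisms, all of which vanish on $\partial L$:

* $a$ times the vector fields on the first factor;
* the fields $\zeta_0$ and $\zeta_1$ with their lifts;
* for $r=2$, the fields $(3x^2+a)\partial_{y_i}-(\partial Q/\partial y_i)\partial_x$, which lift the zero field.

Along $\lambda_\theta$ we have $x,y=O(a)$ and $u_{r-2}=O(a^2)$. So all these fields are divisible by $a$ along $\lambda_\theta$. We examine the quotients at boundary points, using (3). The field $\zeta_1$ gives a non-zero multiple of $\partial_x$. The last fields give the $\partial_{y_i}$ modulo $\partial_x$. The field $\zeta_0$ gives a vector with non-zero $a$-component. Thus the quotients span $TS_{r-2}$ near the boundary.

It follows that $\partial_\theta\lambda_\theta$ is a combination of the listed fields with smooth coefficients. Since $\mu\lambda_\theta$ is an embedding, the coefficients extend to functions on the target. We take them to be zero near the closed set of parameters. The flow of the resulting infinitesimal automorphism is the required isotopy. ∎

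**Proposition 4.7.** *The map $\mathfrak C_L\to\boldsymbol\Lambda(f)$ is a weak equivalence.*

*Proof.* Consider a lifting problem, and lift the family to parametrized membranes $\lambda\colon L\to X$. Near $\partial T$, the given charts with $\phi|_L=\lambda$ are then determined up to $G'$.

Let $\mathcal F\to T\times L$ be the bundle of isomorphisms from the reduced data of $L$ to those of $\lambda$. Near $\partial T$, the charts reduce $\mathcal F|_{T\times0}$ to the group $G'$. This reduction extends over $T$ and then has a section. The section selects actual charts near $\partial T$. Together with these charts, it defines a section of $\mathcal F$ over $(T\times0)\cup(\text{collar}\times L)$. This set is a deformation retract of $T\times L$, so the section extends to a section $\mathbf e$ of $\mathcal F$.

*The boundary.* By Remark 4.3 and Proposition 2.1, the given charts extend to equivalences of germs along $T\times\partial L$. They induce $\mathbf e$ there, up to a homotopy that is constant near $\partial T$. By Lemma 4.6, we can change them by isotopies so that $\phi|_L=\lambda$ near $\partial L$.

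The given framing and the framing induced by $\phi$ now agree on $\partial L$. Interpolating between them on a thin collar, we deform the family of framings so that they agree near $\partial L$. This does not affect parameters near $\partial T$. For $r=3$, the interpolated lines are spanned by vectors $\partial_x+c\cdot\partial_y$ with $|c|/a$ uniformly bounded, so they remain non-isotropic in the interior.

We carry $\mathbf e$ along this deformation. After a further homotopy, $\mathbf e$ agrees near $\partial(T\times L)$ with the section induced by the equivalences constructed so far.

*The interior.* Near $\partial(T\times L)$, these equivalences induce framing-preserving isomorphisms of the $A_{r-2}$ linear data. By Remark 4.3 and the existence of $\mathbf e$, the isomorphisms extend over $T\times\operatorname{int}L$. Proposition 2.1 now extends the equivalences over all of $T\times L$.

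The resulting maps $\phi$ and $\psi$ are local diffeomorphisms which restrict on $L$ to the embeddings $\lambda$ and $f\lambda$. So they are germs of embeddings. They form a chart by condition (i) of Definition 4.1, and they induce the given framing by construction. ∎

### 4.4. The proof of Theorem A

For each $Q$ and large $\rho$ we have constructed maps
$$\mathfrak{MS}(f)\xleftarrow{\ E\ }\mathfrak C_\rho\longrightarrow\mathfrak C_L\longrightarrow\boldsymbol\Lambda(f).$$
They are weak equivalences by Theorem 3.6, Proposition 4.5 and Proposition 4.7. Taking the disjoint union over $Q$ proves Theorem A. ∎

## 5. Applications to the elimination of isolated singularities

Let $r=p\ge2$ and $j=m=1$. During a surgery, the finitely many $A_p$-points move smoothly until exactly two of them collide. For $E(c)$ these two are the endpoints of the membrane of $c$. So Theorem A identifies $\mathfrak{MS}(f;z_-,z_+)$ with the space of framed membranes running from $z_-$ to $z_+$.

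For $p=2$, a *joining arc* is an embedded arc in $B$ from $f(z_-)$ to $f(z_+)$ which leaves both ends in forward directions and whose interior consists of regular values. For $p\ge3$, a *joining arc* is just a membrane from $z_-$ to $z_+$. Its interior lies in the surface formed by those $A_{p-2}$-points which are the only critical points in their fibers.

In both cases we are dealing with arcs in a surface, and we use Gramain's theorem [Gr]: *in a compact surface, the space of properly embedded arcs with fixed germs at two distinct boundary points has contractible components.*

*Proof of Theorem B.* Fix normal forms at $z_\pm$. Call a joining arc or a framed membrane *standard* if it agrees with the model near both ends.

Lemma 4.6 makes any compact family standard near the ends. It also applies to joining arcs for $p=2$, since their germs at the cusps lift to germs of membranes with $y=0$. The point $z_\pm$ is the only critical point in its fiber. So the vector fields in the lemma can be cut off in the target and lifted over the rest of the fibers, and the isotopies extend to automorphisms of $f$. Framings are made standard as in the proof of Proposition 4.7. These deformations can be taken constant near parameters where the family is already standard. We may therefore restrict to standard objects.

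Take a sphere of standard joining arcs, and remove small discs around the two endpoints. The truncated arcs lie in a compact subsurface and have fixed germs at its boundary. By Gramain's theorem the sphere is null-homotopic. So the space of standard joining arcs has weakly contractible components.

The standard framed membranes over an arc $\gamma$ are the sections of a fiber bundle over the interior of $\gamma$, prescribed near both ends. These bundles vary smoothly with $\gamma$, so forgetting the section has the homotopy lifting property. Hence the part $\mathcal Y_\gamma$ lying over the isotopy class of $\gamma$ is weakly equivalent to this space of sections. That is the space of paths between two given points in the fiber of the bundle. It is either empty or equivalent to the loop space of a component of the fiber. It remains to identify the fiber.

For $p=2$, the field $H$ is the tangent line of $\gamma$. Choose a coorientation of $\gamma$. The fiber consists of a point in a regular fiber $\Sigma$ of $f$, together with a non-degenerate quadratic form on its tangent space. It is homotopy equivalent to $\coprod_i\mathrm{Gr}_i(T\Sigma)$, and the initial point lies in $\mathrm{Gr}_k(T\Sigma_\gamma)$. In particular, $\mathcal Y_\gamma$ is non-empty exactly when $\Sigma_\gamma$ also approaches $z_+$ and the two Hessians have the same signature with respect to the coorientation.

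For $p\ge3$, trivialize the line bundle $\nu$. A framing is then the graph of a nowhere zero section of $K$. For $p=3$, the fiber is the set of non-isotropic vectors of $x^2+Q(y)$. The initial vector is positive, and the set of positive vectors is homotopy equivalent to $S^k$. For $p\ge4$, the fiber is $N\setminus0$, whose components are contractible. ∎

*Proof of Corollary C.* Both Hessians have signature $(1,1)$, so $\mathcal Y_\gamma$ is non-empty and $\mathcal Y_\gamma\simeq\Omega\,\mathbb P(T\Sigma_\gamma)$. For $g\ge1$, the circle bundle $\mathbb P(T\Sigma_\gamma)$ is aspherical. For $g=0$, it is the lens space $S^3/\mathbb Z_4$. ∎

**Remark 5.1.** For $j=0$, the space $\boldsymbol\Lambda_{r,0}(f)$ is a finite dimensional manifold. For example, the space of births for a stable function is weakly equivalent to the bundle of non-degenerate quadratic forms on the tangent spaces of its regular levels. On path components this is Cerf's uniqueness of births. Likewise, the flips on an arc of simple folds of a map to a surface form a space equivalent to the set of non-isotropic vectors for the Hessian of the fold.

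## Appendix I. A compactly supported model

*Proof of Lemma 3.4.* We construct complete $G$-invariant vector fields $\xi$ on $\mathbb R^{1+n}$ and $\eta$ on $\mathbb R^{1+p}$ with three properties:

* $\xi s=\eta s=1$;
* both fields equal $\partial_s$ near the origin;
* $d\tilde\mu(\xi)=\eta\circ\tilde\mu$ outside a compact set.

Their flows starting from $s=0$ then define $\Phi_s$ and $\Psi_s$. Indeed, $\bar\mu_s(z)$ is independent of $s$ unless the trajectory of $z$ meets the exceptional compact set, and such points $z$ lie in a compact set.

For $\zeta\in\mathcal Z$, let $e_\zeta$ be the weight of $\zeta s$, and put $c_\zeta=\|\cdot\|^{-2e_\zeta}\,\zeta s$. By (4), the field
$$\eta_0=\frac{\sum_\zeta c_\zeta\,\zeta}{\sum_\zeta c_\zeta\,\zeta s}$$
is defined away from the origin. It has weight $-2$ and satisfies $\eta_0s=1$. It has a lift $\xi_0$ of the same weight on the complement of $\tilde\mu^{-1}(0)$. Average both fields over $G$. Let $\eta$ be an invariant convex combination of $\eta_0$ and $\partial_s$ which equals $\partial_s$ near the origin and $\eta_0$ outside a compact set.

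Choose a Riemannian metric on $\mathbb R^{1+n}\setminus0$ which is invariant under $G$ and under weighted scaling. On the regular set of $\tilde\mu$, let $\xi_1$ be the lift of $\eta$ orthogonal to the fibers.

The critical set meets $\tilde\mu^{-1}(0)$ only at the origin. So there is an invariant function $\chi$ of weight 0 on $\mathbb R^{1+n}\setminus0$ which equals 1 near the critical set and 0 near $\tilde\mu^{-1}(0)$. On its support, $\|\tilde\mu(z)\|/\|z\|$ is bounded below. Hence $\chi\xi_0+(1-\chi)\xi_1$ lifts $\eta$ outside a compact set. Interpolating with $\partial_s$ near the origin gives $\xi$.

It remains to check completeness. Let $h$ be a coordinate function on the target. Then
$$|\eta h|\le\mathrm{const}\cdot(1+\|\cdot\|)^{\operatorname{wt}h}.$$
The product of $1-\chi$ with the orthogonal lift of $\partial_h$ is smooth away from $0$ and homogeneous of weight $-\operatorname{wt}h$. Also $\|\tilde\mu(z)\|\le\mathrm{const}\cdot\|z\|$. It follows that $\xi$ satisfies the same estimate for the coordinates of the source. So the weighted norm grows at most exponentially along trajectories, and both fields are complete. ∎

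## Appendix II. Normal forms along submanifolds

*Proof of Proposition 2.1.* It suffices to treat the case where one of the two maps is $\mathrm{id}_{Z\times\mathbb R^e}\times\mathsf A_i$. Thus we are given a trivialization of the linear data of $(g,Z)$, and we have to construct coordinates inducing it.

Each step below is canonical, or extends a retraction, or is a choice subject to affine conditions. So near the closed subset we can start from the given coordinates, and no step changes them. Parameters are carried along as additional coordinates on $Z$.

Choose a retraction $\pi$ of a neighborhood of $g(Z)$ onto $g(Z)\cong Z$. If $i=0$, choose functions $t$ on the target and $y$ on the source which vanish on $g(Z)$ and $Z$ and induce the trivializations of $\nu$ and $K$. Then $(\pi,t)$ and $(\pi g,tg,y)$ are the required coordinates.

Let $i\ge1$. Choose a function $v$ vanishing on $g(Z)$ whose differential there is the given map $TB\to C\cong\mathbb R$. Choose a vector field tangent to the fibers of $\pi$ on which $dv=1$. Its flow identifies a neighborhood of $g(Z)$ with an open subset of $B_0\times\mathbb R$, where $B_0=\{v=0\}$.

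The first component of $g$ is now a submersion, whose vertical bundle along $Z$ is $K$. Choose fiber coordinates $(x,y)$ which vanish on $Z$ and induce the given trivialization of $K$ if $i=1$, or of $N$ and $K/N$ if $i\ge2$. Then $g=(o,F(o,x,y))$ with $o\in B_0$.

The equation $\partial_yF=0$ defines $y=y_0(o,x)$. Taylor's formula gives
$$F=h(o,x)+Q\big(A(y-y_0),\,y-y_0\big),$$
where the matrix function $A$ is self-adjoint for $Q$ and equals the identity on $Z$. Replace $y$ by $\sqrt A\,(y-y_0)$. Then $F=h(o,x)+Q(y)$, and the induced trivializations are unchanged. For $i=1$ we do this with all the variables $(x,y)$ and obtain $F=u_0(o)+x^2+Q(y)$.

For $i\ge2$, we have $h=x^{i+1}+O(x^{i+2})$ when $o\in g(Z)$. Let $h_0$ be the sum of $x^{i+1}$ and the Taylor polynomial of $h$ of degree $i-1$ in $x$. Introduce new variables $\theta\in[0,1]$ and $c\in\mathbb R^i$, and put
$$\mathcal H=h_0+\theta(h-h_0)+\sum_{l<i}c_lx^l.$$
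For $o\in g(Z)$ and $c=0$, the function $\partial_x\mathcal H$ has a zero of order exactly $i$ at $x=0$. The division theorem [GG, Ch. IV] and a partition of unity in $(\theta,o)$ give
$$h-h_0=\xi\,\partial_x\mathcal H+\sum_{l<i}\eta_l(\theta,o,c)\,x^l .$$
Near the closed subset we have $h=h_0$, and there we take $\xi=\eta_l=0$.

For $o\in g(Z)$ and $c=0$, comparing orders in $x$ shows that $\eta_l=0$ and $\xi=O(x^2)$. So near these points the field $\partial_\theta-\xi\partial_x-\sum\eta_l\partial_{c_l}$ can be integrated from $\theta=1$ to $\theta=0$. It annihilates $\mathcal H$. Its flow therefore gives a new coordinate $x$, with the same differential on $N$, in which
$$h=x^{i+1}+\sum_{l<i}u_l(o)\,x^l .$$

In all cases we now replace $v$ by $v-u_0$. This does not change $dv$ along $g(Z)$, because $dF=0$ on $Z$. Since $g$ is stable along $Z$, the differentials of $u_1,\dots,u_{i-1}$ are independent. Their common zero set in $B_0$ is the projection of $g(S_i)$.

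Finally, choose functions $t$ on $B_0$ which vanish on $g(Z)$ and induce the given trivialization of $\nu$. Then $(\pi,t,u,v)$ on the target and $(\pi,t,u,x,y)$ on the source are the required coordinates. ∎
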